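\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{prty}{Property}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Xb}{\overline{X}^R}

\title{Sharp Uniform-in-Time Fluid Approximation\\ for an ALOHA-type Model with Impatient Customers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a slotted ALOHA network, users compete for one channel, and those who wait too long may give up. When patience times are of a large order $R$, the backlog is close to a deterministic fluid model. Frolkova, Foss and Zwart proved this on compact time intervals for an overloaded channel and geometric patience times.

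We prove that the approximation holds uniformly in time, at any load and for general patience distributions, and we find the exact order of its worst-case mean error when the input has finite variance. The order is $R^{-1/2}$ unless the load equals $1/e$. At load $1/e$ it is given, for every patience distribution, by an explicit formula involving the Laplace transform, and it ranges from $R^{-1/2}$ to $1/\log R$.
\end{abstract}

\section{Introduction}

ALOHA protocols, which go back to Abramson~\cite{Abramson}, let many users share a channel without a schedule. In the slotted version, a slot delivers a packet only if exactly one user transmits in it. Under centralised control, each of the $m$ users present transmits with probability $1/m$. The probability of a success then decreases to $c:=e^{-1}$ as $m$ grows, so $c$ is the capacity of the channel.

Frolkova, Foss and Zwart~\cite{FFZ} added impatience to this model. They assumed that the total arrival rate $\lambda$ exceeds $c$ and that patience times are geometric with means of order $R$. Their main theorem says that the workload, scaled by $R$ in time and space, converges on compact time intervals to the solution of a differential equation. It gives no error bound and does not describe a system that has been running for much longer than a patience time.

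Here we allow any $\lambda>0$ and patience times of the form $RD$, where $D$ may have atoms and need not have any moments. We show that the fluid limit holds uniformly in time, from any initial state. If the input has finite variance, the worst-case mean error has exact order
\begin{equation}\label{eq:rate}
\delta_R=\sup_{0<x\le1}\min\Bigl\{x,\ \sqrt{\frac{x}{R\,\varphi(x)}}\Bigr\},
\qquad \varphi(x)=|\lambda-c|+\E e^{-cD/x}.
\end{equation}
This is of order $R^{-1/2}$ whenever $\lambda\neq c$, and at every load for geometric patience. At $\lambda=c$ it can be much larger. It is of order $R^{-1/3}$ for two-phase Erlang patience and $1/\log R$ for deterministic patience.

The closest results for general patience concern other service disciplines. Our fluid equation is that of Gromoll, Robert and Zwart~\cite{GRZ} for an overloaded processor sharing queue, specialised to exponential service. They also proved convergence of its solutions to equilibrium. From their paper we take the construction of a maximal solution and the proof that it is bounded. Loeser and Williams~\cite{LW} obtained fluid limits for multiclass random order of service queues with reneging, including subcritical and critical loads. Loeser~\cite{L1,L2} proved diffusion limits for both disciplines. These identify fluctuations of order $R^{-1/2}$ on compact intervals, in overload, from a non-zero initial state and under regularity conditions on the distributions. All these papers allow general service times, which do not arise here. For many-server queues with abandonment, the accuracy of steady-state fluid approximations was studied by Bassamboo and Randhawa~\cite{BR}. We know of no earlier uniform-in-time rate for the fluid limits of \cite{FFZ,GRZ,LW}, and of no earlier analogue of~\eqref{eq:rate}.

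Section~\ref{sec:model} sets up the stochastic model. Section~\ref{sec:fluid} defines the fluid model and states two theorems about it. Section~\ref{sec:main} contains the main theorem and its consequences. The three theorems are proved in Sections~\ref{sec:pf1}, \ref{sec:pf2} and~\ref{sec:pf3}.

\paragraph{Notation} We write $x\vee y=\max\{x,y\}$ and $x^\pm=(\pm x)\vee0$, and use the conventions $c/0=\infty$ and $e^{-\infty}=0$. Indicators are denoted by $\I$, and $\mu(g)$ is the integral of $g$ against a measure $\mu$. The letters $C$ and $\gamma$ denote positive constants that may change from line to line. They may depend on the model data and on the bound $M$ for the initial mass, but not on $R$, time or the initial state. The relation $f\asymp g$ means $\gamma g\le f\le Cg$.

Let $\mathcal Z$ be the set of vectors $\zeta=(\zeta_1,\ldots,\zeta_K)$ of non-increasing right-continuous functions $\zeta_i\colon[0,\infty)\to[0,\infty)$. We use the norm $\|\zeta\|=\sum_i\sup_x|\zeta_i(x)|$. Here $\zeta_i(x)$ is the mass of class $i$ with residual patience greater than $x$, so the norm of a state is its total mass.

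\section{Stochastic model description}\label{sec:model}

\paragraph{Stochastic assumptions and the protocol}
There are $K<\infty$ classes. The vectors of the numbers of arrivals at times $n=1,2,\ldots$ are i.i.d.\ with mean $(\Lambda_1,\ldots,\Lambda_K)\in(0,\infty)^K$, and their coordinates may be dependent. Let $A$ be distributed as the total number of arrivals at one time, and put $\lambda=\E A$. The arrival law does not depend on the scaling parameter $R\ge1$.

In the $R$-th model, a class $i$ customer has a patience time distributed as $\theta_i^R\in\{1,2,\ldots,\infty\}$, independently of everything else. A customer who arrives at time $n$ with patience $\theta$ has \emph{deadline} $d=n+\theta$. He competes in slots $n,\ldots,d-1$ and leaves at time $d$ if he has not succeeded by then. The initial configuration is a finite set of customers with arbitrary classes and deadlines.

Let $W_n$ be the number of customers present at time $n$. Each of them transmits in slot $n$ independently with probability $1/W_n$. The slot is therefore successful with probability $h(W_n)$, where $h(0)=0$, $h(1)=1$ and $h(m)=(1-1/m)^{m-1}$. The successful customer is uniform among those present and leaves at time $n+1$. On $m\geq1$ the function $h$ decreases, and
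\begin{equation}\label{eq:h}
c\le h(m)\le e^{-1+1/m}\le c+1/m .
\end{equation}

The limiting patience times are r.v.'s $D_i\in(0,\infty]$ with tails $G_i(x)=\Prob\{D_i>x\}$. Let $D$ and $\theta^R$ be the mixtures of the $D_i$ and of the $\theta_i^R$ with weights $\Lambda_i/\lambda$. Put
\[
F(x)=\Prob\{D\le x\}=1-G(x),\qquad a(x)=\E e^{-cD/x}.
\]
The following three assumptions are in force from now on.

\begin{assumption}\label{as:input}
If $\lambda>c$, then $\Prob\{A\ge2\}>0$.
\end{assumption}

\begin{assumption}\label{as:inf}
Infinitely patient customers alone do not saturate the channel: $\lambda\Prob\{D=\infty\}<c$.
\end{assumption}

\begin{assumption}\label{as:scale}
For each $i$, $\ \sup_R\sum_{l\ge0}|\Prob\{\theta_i^R>l\}-G_i(l/R)|<\infty$.
\end{assumption}

\begin{remark}
Assumption~\ref{as:input} comes from~\cite{FFZ} and cannot be dropped. If $A\le1$, an initially empty system never holds two customers, whatever the load. Assumption~\ref{as:inf} is automatic for finite patience times. Assumption~\ref{as:scale} holds for $\theta^R_i=\lceil RD_i\rceil$ with any $D_i$. It also holds for the geometric times of~\cite{FFZ} with parameter $p_i/R$. Then $D_i$ is exponential with rate $p_i$, and the sum equals $(1-e^{-p_i/R})^{-1}-R/p_i\le1$.
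\end{remark}

By Assumption~\ref{as:inf}, $\varphi$ is positive, and we can fix $x_1$ with
\begin{equation}\label{eq:x1}
\lambda(1-a(x_1))<c .
\end{equation}
The identity $1-\E(1-r)^{\theta}=\sum_{l\ge0}r(1-r)^l\Prob\{\theta>l\}$ and Assumption~\ref{as:scale} give
\begin{equation}\label{eq:laplace}
\bigl|\E e^{-c\theta^R/y}-a(y/R)\bigr|\le C/y,\qquad y>0 .
\end{equation}

\paragraph{Workload dynamics}
Let $X_n$, $A_n$ and $T_n$ be the counting measures of the pairs (class, deadline) of the customers who, respectively, are present at time $n$, arrive at time $n$, and succeed in slot $n$. We write $|A_n|$ for the total mass of $A_n$, and $\mu(i,{>}k)$ for $\mu(\{i\}\times(k,\infty])$. Let $\mathcal F_n$ be the history up to time $n$, including the deadlines of all customers who have arrived. Put $\rho_n=h(W_n)/W_n$, with $\rho_n=0$ if $W_n=0$, and
\[
\xi_{n+1}=(\rho_nX_n-T_n)+(A_{n+1}-\E A_{n+1}).
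\]
The two summands are martingale differences, which we call the service part and the arrival part. Then
\begin{equation}\label{eq:dyn}
X_{n+1}\ \text{ is the restriction of }\ (1-\rho_n)X_n+\E A_{n+1}+\xi_{n+1}\ \text{ to }\ \{d>n+1\}.
\end{equation}

\section{Fluid model}\label{sec:fluid}

When the total fluid mass is $y$, each unit of it is served at rate $c/y$. Accordingly, for $\zeta\in\mathcal Z$ and a Borel function $y\colon[0,\infty)\to[0,\infty)$, put
\begin{align*}
Q_y(s,t)&=\exp\Bigl(-\int_s^t\frac{c}{y(u)}\dd u\Bigr),\\
\Psi_i[y](t,x)&=\zeta_i(t+x)Q_y(0,t)+\Lambda_i\int_0^tG_i(t+x-s)Q_y(s,t)\dd s,
\end{align*}
and $\Gamma y(t)=\sum_i\Psi_i[y](t,0)$.

\begin{definition}
The \emph{fluid model solution (FMS)} with initial state $\zeta$ is the largest solution $z$ of the equation $z=\Gamma z$. The \emph{fluid state} at time $t$ is $\Phi_t\zeta=\Psi[z](t,\cdot)\in\mathcal Z$, so that $z(t)=\|\Phi_t\zeta\|$.
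\end{definition}

\begin{remark}\label{rem:ode}
Let $\lambda>c$, $G_i(x)=e^{-p_ix}$ and $\zeta_i(x)=z_i^0e^{-p_ix}$. By Property~\ref{pr}(iii) and (iv) below, $z$ is bounded away from zero on $[t,\infty)$ for $t>0$, and on $[0,\infty)$ if $z^0\ne0$. Hence the functions $z_i(t)=(\Phi_t\zeta)_i(0)$ are continuous and satisfy $\dot z_i=\Lambda_i-p_iz_i-cz_i/z$ for $t>0$. They form the fluid model solution of~\cite{FFZ}.
\end{remark}

\begin{theorem}\label{th:exist}
The FMS exists for every $\zeta\in\mathcal Z$. Moreover, $\Phi_{t+s}=\Phi_t\Phi_s$ and $\|\Phi_t\zeta-\Phi_t\widetilde\zeta\|\le2\|\zeta-\widetilde\zeta\|$. For every $M$, $\sup\{\|\Phi_t\zeta\|\colon t\ge0,\ \|\zeta\|\le M\}<\infty$.
\end{theorem}

The next theorem bounds the time that the fluid model needs to forget a perturbation. Put
\[
\psi(\delta)=\sup_{\delta\le x\le1}\frac{x}{\varphi(x)}\ \ge\ \frac1{\varphi(1)},\qquad 0<\delta\le1 .
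\]

\begin{theorem}\label{th:forget}
For every $M$ there is a $C$ such that, if $\|\zeta\|,\|\widetilde\zeta\|\le M$, $0<\delta\le1$ and $t\ge C\psi(\delta)$, then
\[
\|\Phi_t\zeta-\Phi_t\widetilde\zeta\|\le\tfrac12\|\zeta-\widetilde\zeta\|+2\delta .
\]
\end{theorem}

Iterating this estimate, we obtain
\begin{equation}\label{eq:merge}
\sup_{\|\zeta\|,\|\widetilde\zeta\|\le M}\|\Phi_t\zeta-\Phi_t\widetilde\zeta\|\to0\qquad\text{as }t\to\infty.
\end{equation}
The choice $\widetilde\zeta=\Phi_s\zeta$ shows that $\Phi_t\zeta$ is Cauchy as $t\to\infty$. Its limit $\zeta^{\rm e}$ does not depend on $\zeta$.

\section{Main theorem}\label{sec:main}

The fluid scaled state $\Xb(t)\in\mathcal Z$ is defined by
\[
\Xb_i(t)(x)=R^{-1}X_{\lfloor Rt\rfloor}\bigl(i,{>}R(t+x)\bigr).
\]
Its values at $x=0$ are the scaled workloads of the classes. The error in a unit time window is
\[
\mathcal E^R(s)=\sup_{s\le t\le s+1}\bigl\|\Xb(t)-\Phi_t\Xb(0)\bigr\| .
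\]

\begin{theorem}\label{th:main}
Fix $M>0$, and let $\sup_{X_0}$ be taken over all initial configurations with $W_0\le MR$.
\begin{itemize}
\item[\textup{(i)}] For every $\eps>0$, $\ \sup_{X_0}\sup_{s\ge0}\Prob\{\mathcal E^R(s)>\eps\}\to0$ as $R\to\infty$.
\item[\textup{(ii)}] If $\E A^2<\infty$, then, with $\delta_R$ given by~\eqref{eq:rate} and for all large $R$,
\[
\gamma\delta_R\ \le\ \sup_{X_0}\sup_{t\ge0}\E\Bigl|\frac{W_{\lfloor Rt\rfloor}}{R}-\|\Phi_t\Xb(0)\|\Bigr|
\ \le\ \sup_{X_0}\sup_{s\ge0}\E\,\mathcal E^R(s)\ \le\ C\delta_R .
\]
\end{itemize}
\end{theorem}

The upper bound concerns the whole state, while the lower bound holds already for the total workload. The lower bound is a worst-case statement, and we do not claim it for each initial configuration. By~\eqref{eq:merge}, part (ii) also gives $\limsup_{t\to\infty}\E\|\Xb(t)-\zeta^{\rm e}\|\le C\delta_R$.

\begin{remark}
Random initial configurations, independent of the later input, are covered by conditioning. By Theorem~\ref{th:exist}, replacing $\Phi_t\Xb(0)$ with $\Phi_t\zeta$ costs at most $2\|\Xb(0)-\zeta\|$. In~\cite{FFZ}, the initial patience times are independent and geometric, and the scaled initial workload tends to $z^0$. The Dvoretzky--Kiefer--Wolfowitz inequality then shows that $\|\Xb(0)-\zeta\|\to0$ in probability, with $\zeta$ as in Remark~\ref{rem:ode}. So part (i) contains the main theorem of~\cite{FFZ}.
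\end{remark}

\begin{corollary}\label{cor}
As $R\to\infty$, the rate in Theorem~\ref{th:main} behaves as follows.
\begin{itemize}
\item[\textup{(i)}] In all cases $\gamma R^{-1/2}\le\delta_R\le C/\log R$.
\item[\textup{(ii)}] $\delta_R\asymp R^{-1/2}$ if and only if $\lambda\ne c$ or $\liminf_{s\to\infty}s\,\E e^{-sD}>0$.
\item[\textup{(iii)}] If $\lambda=c$ and $F(x)\asymp x^\beta$ near zero, then $\delta_R\asymp R^{-\min\{1/2,\,1/(1+\beta)\}}$.
\item[\textup{(iv)}] If $\lambda=c$ and $D\ge\theta_0$ a.s.\ for some $\theta_0>0$, then $\delta_R\asymp1/\log R$.
\end{itemize}
\end{corollary}

\begin{proof}
Taking $x=1$ in~\eqref{eq:rate} gives the lower bound in (i). The condition in (ii) says that $x/\varphi(x)$ is bounded on $(0,1]$, which is clearly sufficient. It is necessary because $\sqrt R\,\delta_R\ge\sqrt{x/\varphi(x)}$ for $R=1/(x\varphi(x))$.

For the upper bound in (i) we may now assume $\lambda=c$. Choose $\theta$ with $F(\theta)>0$. For $x\ge2c\theta/\log R$ we have $a(x)\ge F(\theta)R^{-1/2}$, so the square root in~\eqref{eq:rate} is at most $CR^{-1/4}$. In (iii), $a(x)=\int_0^\infty F(xu/c)e^{-u}\dd u\asymp x^\beta$. In (iv), take $x=c\theta_0/\log R$, for which $a(x)\le1/R$.
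\end{proof}

The proof of Theorem~\ref{th:main} has three steps. We first show that the unscaled error accumulated in $N$ slots is essentially $O(\sqrt{N+W_0})$. Gronwall's inequality would not give this, both because $N/R$ may be large and because the service rate $c/z$ is singular at zero. We use a pathwise estimate instead. Next, Theorem~\ref{th:forget} shows that errors accumulate only for a scaled time of order $\psi(\delta)$, and $\delta_R$ balances $\delta$ against $\sqrt{\psi(\delta)/R}$. Finally, we start the system at a level proportional to the maximiser in~\eqref{eq:rate} and show that abandonments are too rare there to damp the noise.

\section{Proof of Theorem~\ref{th:exist}}\label{sec:pf1}

\paragraph{Existence and boundedness}
This paragraph follows~\cite[Section~3]{GRZ}. For $\eps\ge0$, the map $y\mapsto\Gamma(y\vee\eps)$ is monotone, and its values are at most $\|\zeta\|+\lambda t$. Its iterates, started from this bound, decrease to a fixed point $z^\eps$. This fixed point dominates every $y$ with $y\le\Gamma(y\vee\eps)$. In particular, the choice $\eps=0$ gives the FMS $z$. The function $z^\eps$ is non-decreasing in $\eps$ and in $\zeta$, ordered pointwise. Its limit as $\eps\downarrow0$ is a fixed point of $\Gamma$ that dominates $z$, and so equals $z$.

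A function that agrees with $z$ on $[0,s]$ is a fixed point of $\Gamma$ exactly when its shift by $s$ is a fixed point for the initial state $\Phi_s\zeta$. Maximality thus gives the semigroup property.

If $m=\sup_{[0,t]}z>0$, then
\[
m\le\|\zeta\|+\lambda\int_0^\infty G(u)e^{-cu/m}\dd u=\|\zeta\|+\frac{\lambda}{c}\,(1-a(m))\,m .
\]
By~\eqref{eq:x1}, $m\le x_1\vee C\|\zeta\|$.

\paragraph{Mass balance}
Let $\nu$ be the measure of the pairs (arrival time $u$, deadline $d$) of the fluid. On $\{u=0\}$ it has tail $\sum_i\zeta_i$. On $\{u>0\}$ it has intensity $\lambda\dd u$, with $d$ distributed as $u+D$. Then $\Gamma y(t)=\int_{\{u\le t<d\}}Q_y(u,t)\dd\nu$. The mass that abandons in $(s,t]$ is
\[
B_y(s,t)=\int_{\{s<d\le t\}}Q_y(u,d)\dd\nu .
\]
Let $\eps>0$ and $y=z^\eps\vee\eps$. Integrate the identity $1=Q_y(u,v)+\int_u^v Q_y(u,r)\,c/y(r)\dd r$, with $v=\min\{t,d\}$, against $\nu$ over $\{u\le t\}$. Taking increments in $t$ gives
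\begin{equation}\label{eq:balance}
z^\eps(t)-z^\eps(s)=\lambda(t-s)-c\int_s^t\min\{1,z^\eps(u)/\eps\}\dd u-B_{z^\eps\vee\eps}(s,t).
\end{equation}

\begin{prty}\label{pr}
Let $0\le s\le t$ and $\eps\ge0$.
\begin{itemize}
\item[\textup{(i)}] $\|\Psi[z^\eps\vee\eps](t,\cdot)-\Phi_t\zeta\|=z^\eps(t)-z(t)\le\eps$.
\item[\textup{(ii)}] If $\lambda\le c$, then $z^\eps(t)\le\eps\vee\bigl(z^\eps(s)-(c-\lambda)(t-s)\bigr)$. In particular, $z$ is non-increasing.
\item[\textup{(iii)}] $z(t)-z(s)\ge(\lambda-c)(t-s)-B_z(s,t)$, with equality if $\inf_{[s,t]}z>0$.
\item[\textup{(iv)}] If $\lambda>c$, then $z(t)\ge\gamma\min\{t,1\}$.
\item[\textup{(v)}] Let $\hat\zeta_i=\zeta_i+\alpha_i$ with constants $\alpha_i\ge0$. Let $\hat z$ be the corresponding FMS and $\kappa=\hat z-z\ge0$. Then
\[
\kappa(s)-\kappa(t)\ge J(s,t):=\lambda\int_s^t\E\bigl[Q_{\hat z}(u,u+D)-Q_z(u,u+D);\ D\le t-u\bigr]\dd u\ge0 .
\]
\end{itemize}
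\end{prty}

\begin{proof}
Let $\eps>0$ and $\beta\ge0$. Suppose that a function $f$ satisfies
\[
f(t)-f(s)\le-\beta(t-s)+c\int_s^t\I\{f(u)<\eps\}\dd u\qquad\text{for all }s\le t .
\]
Then $f(t)\le\eps\vee(f(s)-\beta(t-s))$, as one sees by approaching the supremum of $\{u\in[s,t]\colon f(u)<\eps\}$ when this set is non-empty. By~\eqref{eq:balance}, this applies to $f=z^\eps-z^{\eps'}$ with $0<\eps'<\eps$ and $\beta=0$. Letting $\eps'\downarrow0$ gives the inequality in (i). The equality in (i) holds because the difference of the two states is non-negative and non-increasing in $x$. For (ii), take $f=z^\eps$ and $\beta=c-\lambda$, and let $\eps\downarrow0$ to cover $\eps=0$.

Part (iii) is the limit of~\eqref{eq:balance} as $\eps\downarrow0$. For (v), subtract the two balance equations. The larger solution has the larger service term, and the two measures $\nu$ agree on $\{d<\infty\}$. Keep only the abandonments of fluid that arrives in $(s,t)$, and let $\eps\downarrow0$.

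For (iv), choose $t_0\in(0,1]$ and $\beta>0$ with $\lambda G(t_0)\ge c+\beta$. Put $t'=\min\{t,t_0\}$ and $y(t)=\beta t'$. Since $y(t-t'+u)\ge\beta u$ for $0\le u\le t'$,
\[
\Gamma y(t)\ge\lambda G(t_0)\int_0^{t'}(u/t')^{c/\beta}\dd u\ge y(t).
\]
Hence $z\ge y$.
\end{proof}

\paragraph{Dependence on the initial state}
We use the principle that order preservation and mass balance yield a contraction, as in Crandall and Tartar~\cite{CT}. Take $\alpha_i=\sup_x|\zeta_i(x)-\widetilde\zeta_i(x)|$ in Property~\ref{pr}(v). Then $\Phi_t\widetilde\zeta\le\Phi_t\hat\zeta$, and $\Phi_t\hat\zeta-\Phi_t\zeta$ is non-negative and non-increasing in $x$. So the positive part of $\Phi_t\widetilde\zeta-\Phi_t\zeta$ has norm at most $\kappa(t)$. Define $\widetilde\kappa$ by exchanging $\zeta$ and $\widetilde\zeta$. Then
\begin{equation}\label{eq:kappa}
\|\Phi_t\zeta-\Phi_t\widetilde\zeta\|\le\kappa(t)+\widetilde\kappa(t),\qquad\kappa(0)=\widetilde\kappa(0)=\|\zeta-\widetilde\zeta\| .
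\end{equation}
Both functions are non-increasing, which completes the proof.\qed

\section{Proof of Theorem~\ref{th:forget}}\label{sec:pf2}

We keep the notation of~\eqref{eq:kappa} and write $\hat Q=Q_{\hat z}$. As $\|\hat\zeta\|\le3M$, the function $\hat z$ is bounded by a constant. We prove that, for $\tau=C\psi(\delta)$ with $C$ large enough,
\begin{equation}\label{eq:claim}
\kappa_*:=\kappa(\tau)>\delta\quad\text{implies}\quad J(0,\tau)\ge\gamma\kappa_* .
\end{equation}
The argument applies equally on each interval $[j\tau,(j+1)\tau]$. By Property~\ref{pr}(v), it gives $\kappa((j+1)\tau)\le\delta\vee(\kappa(j\tau)/(1+\gamma))$. After a fixed number of steps, $\kappa$ and $\widetilde\kappa$ are at most $\delta\vee(\kappa(0)/4)$, and the theorem follows from~\eqref{eq:kappa}.

Assume $\kappa_*>\delta$, so that $\hat z\ge z+\kappa_*>\delta$ on $[0,\tau]$. If $\hat z\le y$ on $[s,t]\subseteq[0,\tau]$, then $1/z\ge(1+\kappa_*/y)/\hat z$ there. As $\kappa_*/y\le1$, Bernoulli's inequality gives
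\begin{equation}\label{eq:gain}
\hat Q(s,t)-Q_z(s,t)\ge\frac{\kappa_*}{y}\,\hat Q(s,t)\bigl(1-\hat Q(s,t)\bigr).
\end{equation}

\paragraph{Reduction to a small mass at critical load}
If $\lambda<c$, then $\hat z$ vanishes within a bounded time, and~\eqref{eq:claim} is vacuous. Let $\lambda\ge c$. By Assumption~\ref{as:inf}, there are $0<\theta_1<\theta_2<\infty$ with $\Prob\{\theta_1\le D\le\theta_2\}>0$. Put $\tau_1=\theta_2+2$. Suppose that $\hat z$ is at least a fixed positive constant on $[1,\tau_1]$. Then $\hat Q(s,s+\theta)$ is bounded away from $0$ and $1$ for $s\in[1,2]$ and $\theta\in[\theta_1,\theta_2]$, and~\eqref{eq:gain} yields~\eqref{eq:claim}. By Property~\ref{pr}(iv), this settles the case $\lambda>c$.

Let $\lambda=c$, and fix $x_*\le1/2$ with $a(x_*)\le1/4$. Since $\hat z$ is non-increasing, it remains to treat the case $\hat z(\tau_1)<x_*$. Put $b=1/\psi(\delta)\le1$. Every value $x$ of $\hat z$ on $[\tau_1,\tau]$ satisfies $a(x)\ge bx$.

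\paragraph{Regular times}
For $x\le x_*$, put
\[
\ell(x)=\log\frac4{bx}\ge\log8>2,\qquad\theta(x)=\frac{x\ell(x)}c\le\frac4{cb}.
\]
Call $s\in[\tau_1,\tau]$ \emph{regular} if $\hat z(s+\theta(x))\ge x(1-1/\ell(x))$, where $x=\hat z(s)$.

Let $y=2^{-k}x_*$ and $\theta'=y\ell(y/2)/c$. At an irregular time with $\hat z(s)\in(y/2,y]$, we have $\hat z(s)-\hat z(s+\theta')>y/(2\ell(y/2))$. The integral of the left-hand side over $\{s\colon\hat z(s)\le y\}$ is at most $\theta'y$. These times therefore have measure at most $2y\ell(y/2)^2/c\le C\sqrt{y/b}$. Summing over $k\ge0$, we see that the irregular times have measure at most $C_1/b$. With $\tau_2=\tau_1+(C_1+1)/b$, the regular times in $[\tau_1,\tau_2]$ have measure at least $1/b$. We take $\tau\ge\tau_2+4/(cb)$.

\paragraph{First case}
Suppose that $F(x/2)<a(x)/2$ at every regular $s\in[\tau_1,\tau_2]$, where $x=\hat z(s)$. For such $s$ and $x/2<\theta\le\theta(x)$, regularity gives
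\[
e^{-2}e^{-c\theta/x}\le\hat Q(s,s+\theta)\le e^{-c/2}.
\]
Also
\[
\E\bigl[e^{-cD/x};\ x/2<D\le\theta(x)\bigr]\ge a(x)/2-e^{-\ell(x)}\ge bx/4 .
\]
By~\eqref{eq:gain} with $y=x$, the integrand of $J(0,\tau)$ is at least $\gamma b\kappa_*$ on a set of measure at least $1/b$. This proves~\eqref{eq:claim}.

\paragraph{Second case}
Otherwise there is a regular $s_0\le\tau_2$ such that $x=\hat z(s_0)$ and $p=a(x)\in[bx,1/4]$ satisfy $F(x/2)\ge p/2$. We follow $\hat z$ as it descends through the patience values below $x/2$. Define
\[
t_0=s_0+\theta(x),\qquad y_k=\hat z(t_k),\qquad t_{k+1}=t_k+\frac{y_k}{4cp}.
\]
Separate the fluid that arrived by time $s_0$ from the rest, and use $\hat z\le x$ after $s_0$. Property~\ref{pr}(iii) gives
\[
y_k-y_{k+1}\le B_{\hat z}(t_k,t_{k+1})\le x\hat Q(s_0,t_k)+cp\,(t_{k+1}-t_k)=x\hat Q(s_0,t_k)+y_k/4 .
\]
We have $x\hat Q(s_0,t_0)\le x/8\le y_0/4$, and $\hat Q(t_k,t_{k+1})\le e^{-1/(4p)}\le1/2$ when $y_k>0$. By induction, for all $k$,
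\[
x\hat Q(s_0,t_k)\le y_k/4\qquad\text{and}\qquad y_{k+1}\ge y_k/2>0 .
\]

Let $I_k$ be the first half of $[t_k,t_{k+1}]$. Its length is $y_k/(8cp)\ge y_k$. For $s\in I_k$ and $\theta\le y_k$ we thus have $\hat Q(s,s+\theta)\ge e^{-2c}$. If in addition $\theta>y_{k+1}$, then $\hat Q(s,s+\theta)\le e^{-c/2}$.

As long as $F(y_k)\ge p/4$, the equality in Property~\ref{pr}(iii) shows that
\[
y_k-y_{k+1}\ge ce^{-2c}F(y_k)|I_k|\ge\gamma p\,(t_{k+1}-t_k)=\gamma y_k/(4c).
\]
Since $F(0+)=0$, there is a first $n$ with $F(y_n)<p/4$. Summing the last display gives $t_n-t_0\le x/(\gamma p)\le1/(\gamma b)$. So $t_n\le\tau$ if the constant in $\tau$ is large enough. Finally, by~\eqref{eq:gain},
\[
J(0,\tau)\ge\gamma\sum_{k<n}|I_k|\,\frac{\kappa_*}{y_k}\bigl(F(y_k)-F(y_{k+1})\bigr)
=\frac{\gamma\kappa_*}{8cp}\bigl(F(y_0)-F(y_n)\bigr)\ge\frac{\gamma\kappa_*}{32c}.
\]
This proves~\eqref{eq:claim} in the remaining case.\qed

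\section{Proof of Theorem~\ref{th:main}}\label{sec:pf3}

Section~\ref{ss:aux} states three lemmas, whose proofs are deferred to Section~\ref{ss:lemmas}. Section~\ref{ss:finite} derives the finite-horizon estimate. Sections~\ref{ss:upper} and~\ref{ss:lower} prove the upper and lower bounds. Throughout, $R$ is large.

\subsection{Auxiliary results}\label{ss:aux}

We use the following known inequalities.

\begin{proposition}\label{known}\leavevmode
\begin{itemize}
\item[\textup{(i)}] \textup{(Burkholder~\cite{Burkholder})} For $1<p<\infty$ and martingale differences $Z_j$, we have $\E|\sum_{j\le N}Z_j|^p\asymp\E(\sum_{j\le N}Z_j^2)^{p/2}$, with constants depending only on $p$.
\item[\textup{(ii)}] \textup{(M\'oricz~\cite{Moricz})} Let $S_0=0,S_1,\ldots,S_m$ be r.v.'s and $0=v_0\le\ldots\le v_m$ be numbers such that $\E(S_l-S_k)^4\le(v_l-v_k)^2$ for all $k<l$. Then $\E\max_kS_k^4\le Cv_m^2$, with $C$ absolute.
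\item[\textup{(iii)}] \textup{(Kingman~\cite{Kingman})} If a random walk starts at zero and its steps have mean $-\beta<0$ and variance $v$, then its supremum has mean at most $v/(2\beta)$.
\end{itemize}
\end{proposition}

For an integer $N\ge1$, put
\[
\sigma_N=\inf_{b\ge1}\Bigl\{\bigl(W_0+N+N\E[A^2;A\le b]\bigr)^{1/2}+N\E[A;A>b]\Bigr\}.
\]
If $W_0,N=O(R)$, then $\sigma_N=o(R)$. If $\E A^2<\infty$, then $\sigma_N\le C\sqrt{W_0+N}$. Let $e_n=(h(W_n)-c)^+$ be the excess throughput in slot $n$. The first two lemmas hold for every initial configuration.

\begin{lemma}\label{lem:noise}
For deterministic $[0,1]$-valued functions $g_j$ of class and deadline,
\[
\E\max_{n\le N}\sup_{k\le\infty}\Bigl|\sum_{j=1}^n\xi_j\bigl(g_j\I\{d\le k\}\bigr)\Bigr|\le C\sigma_N .
\]
\end{lemma}

\begin{lemma}\label{lem:excess}
If $\lambda>c$, then $\E\sum_{n<N}e_n\le C(1+N/R)\log R$.
\end{lemma}

\begin{lemma}\label{lem:apriori}
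There is an $M_1$ such that $\sup_{X_0}\sup_n\Prob\{W_n>M_1R\}\to0$ as $R\to\infty$. If $\E A^2<\infty$, then also $\sup_{X_0}\sup_n\E(W_n-M_1R)^+\le C\sqrt R$.
\end{lemma}

\subsection{Workload representation and a finite-horizon estimate}\label{ss:finite}

\begin{lemma}\label{lem:finite}
For every initial configuration and every $N\ge1$,
\[
R\,\E\sup_{t\le N/R}\bigl\|\Xb(t)-\Phi_t\Xb(0)\bigr\|\le C\sigma_N+C\,\I\{\lambda>c\}(1+N/R)\log R .
\]
\end{lemma}

\begin{proof}
\emph{Deterministic service rates.} Put $\zeta=\Xb(0)$, $L=\sqrt N$, $\eps=L/R$ and
\[
w(s)=Rz^\eps(s/R),\qquad q(s,s')=\exp\Bigl(-\int_s^{s'}\frac{c\dd u}{w(u)\vee L}\Bigr),\qquad r_n=1-q(n,n+1).
\]
The initial deadlines are integers, so~\eqref{eq:balance} gives $|w(s)-w(n)|\le\lambda+c$ for $s\in[n,n+1)$. Since $1/v\le1/(1-e^{-v})\le1/v+1$ for $v>0$, it follows that
\begin{equation}\label{eq:r}
r_n\le c/L,\qquad|c/r_n-(w(n)\vee L)|\le C .
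\end{equation}

Write $1-\rho_n=(1-r_n)+(r_n-\rho_n)$ in~\eqref{eq:dyn} and iterate. For integers $k\ge n$,
\begin{equation}\label{eq:repr}
X_n(i,{>}k)=m_n(i,k)+\eta_n(i,k)+\sum_{j<n}q(j+1,n)(r_j-\rho_j)X_j(i,{>}k),
\end{equation}
where
\begin{align*}
m_n(i,k)&=q(0,n)X_0(i,{>}k)+\Lambda_i\sum_{j=1}^nq(j,n)\Prob\{\theta_i^R>k-j\},\\
\eta_n(i,k)&=\sum_{j=1}^nq(j,n)\,\xi_j(i,{>}k).
\end{align*}
For $n=\lfloor Rt\rfloor$ and $k=\lfloor R(t+x)\rfloor$ we have
\begin{equation}\label{eq:disc}
\bigl|m_n(i,k)-R\,\Psi_i[z^\eps\vee\eps](t,x)\bigr|\le C .
\end{equation}
Indeed, moving $t$ back to $n/R$ with $t+x$ fixed changes $R\Psi_i$ by at most $\Lambda_i+r_nw(n)\le C$. Rounding $R(t+x)$ down to $k$ changes it by at most $\Lambda_i$. The integrand is monotone and bounded by one, so passing to the Riemann sum costs at most $\Lambda_i$. Assumption~\ref{as:scale} accounts for the rest.

\emph{The noise.} Put $\eta_n=\sum_i\eta_n(i,n)$, $H_n=\sum_{l<n}r_l\eta_l$ and
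\[
\Xi=\max_{n\le N}\Bigl(|H_n|+\sum_i\sup_{k\ge n}|\eta_n(i,k)|\Bigr).
\]
Summation by parts gives $|\eta_n(i,k)|\le2\max_{l\le n}|\sum_{j\le l}\xi_j(i,{>}k)|$. Next, $r_lq(j,l)=q(j,l)-q(j,l+1)$, so the sum over $l$ in $H_n$ telescopes:
\[
H_n=\sum_{j=1}^n\xi_j\bigl(1-q(j,\min\{n,d\})\bigr)
=\sum_{j=1}^n\xi_j(1)-\eta_n-\sum_{j=1}^n\xi_j\bigl(q(j,d)\I\{d\le n\}\bigr).
\]
As $q$ is deterministic, Lemma~\ref{lem:noise} yields $\E\Xi\le C\sigma_N$.

\emph{A pathwise bound for the last term.} Put
\[
u_n=(r_n-\rho_n)W_n=r_n(W_n-c/r_n)+c-h(W_n),
\]
and define two non-negative sequences by $V_0^\pm=0$ and $V_{n+1}^\pm=(1-r_n)V_n^\pm+u_n^\pm$. The last term of~\eqref{eq:repr} lies in $[-V_n^-,V_n^+]$, and so does its sum over $i$. By~\eqref{eq:disc},
\begin{equation}\label{eq:total}
\pm(W_n-w(n))\le V_n^\pm\pm\eta_n+C .
\end{equation}
Recall that $h(W_n)\ge c$ unless $W_n=0$, in which case $u_n=0$. So~\eqref{eq:r} gives
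\[
u_n^+\le r_n(W_n-w(n)+C)^+,\qquad u_n^-\le r_n\bigl(\max\{w(n)-W_n,L\}+C\bigr)+e_n .
\]
Put $\chi^+=0$ and $\chi^-=1$. Together with~\eqref{eq:total}, these bounds imply
\[
V_{n+1}^\pm\le(1-r_n)V_n^\pm+r_n\max\{V_n^\pm\pm\eta_n,\,L\}+C/L+\chi^\pm e_n .
\]
If $V_n^\pm\ge L+\Xi$, the first two terms on the right add up to $V_n^\pm\pm(H_{n+1}-H_n)$. Otherwise they add up to at most $L+2\Xi$. Sum from the last time at which $V^\pm$ was below $L+\Xi$, and use $N/L=L$. This gives
\begin{equation}\label{eq:V}
V_n^\pm\le CL+4\Xi+\chi^\pm\sum_{j<n}e_j,\qquad n\le N .
\end{equation}

If $\lambda>c$, the lemma follows from \eqref{eq:repr}, \eqref{eq:disc}, \eqref{eq:V}, Property~\ref{pr}(i) and Lemma~\ref{lem:excess}.

If $\lambda\le c$, only the lower estimate for $X_n(i,{>}k)-m_n(i,k)$ needs a further argument. Let $n_0$ be the first $n$ with $W_n<L$. For $n\le\min\{n_0,N\}$, the sum in~\eqref{eq:V} is at most $N/L=L$ by~\eqref{eq:h}. If $n_0<N$, then~\eqref{eq:total} gives $w(n_0)\le CL+5\Xi$. By Property~\ref{pr}(ii), the same bound holds for $w(n)$, $n\ge n_0$. For these $n$ we use $X_n(i,{>}k)-m_n(i,k)\ge-w(n)-C$.
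\end{proof}

\subsection{Upper bounds uniform in time}\label{ss:upper}

We combine Lemma~\ref{lem:finite} with Theorem~\ref{th:forget} by a standard restart argument. Enlarge $M_1$ so that it also bounds all FMS's with initial mass at most $M$.

\paragraph{Part (i)}
By~\eqref{eq:merge}, there is a $\tau$ such that fluid states with initial masses at most $M_1$ are within $\eps/2$ of each other from time $\tau$ on. For $s\le\tau+1$, apply Lemma~\ref{lem:finite} directly. For larger $s$, choose $s'\in[s-\tau-1,s-\tau]$ with $Rs'$ an integer. By Lemma~\ref{lem:apriori}, $\|\Xb(s')\|\le M_1$ with probability tending to one, uniformly in $s$ and $X_0$. On this event,
\[
\mathcal E^R(s)\le\eps/2+\sup_{t\le\tau+2}\bigl\|\Xb(s'+t)-\Phi_t\Xb(s')\bigr\| .
\]
By the Markov property and Lemma~\ref{lem:finite}, the conditional mean of the last term tends to zero uniformly on this event.

\paragraph{Upper bound in part (ii)}
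By~\eqref{eq:rate}, $x/\varphi(x)\le R\delta_R^2$ for $\delta_R<x\le1$. Since $\delta_R<1$ by Corollary~\ref{cor}, continuity gives $\psi(\delta_R)\le R\delta_R^2$. We can therefore choose $\tau=N/R$ with $1\le\tau\le C\psi(\delta_R)\le CR\delta_R^2$ such that Theorem~\ref{th:forget} applies at time $\tau$, with $\delta=\delta_R$ and masses up to $2M_1$. If $\lambda>c$, then $\tau\le C$.

By Lemma~\ref{lem:apriori}, $\sup_n\E W_n\le CR$. Hence Lemma~\ref{lem:finite} and the Markov property give, for all $k\ge0$,
\begin{equation}\label{eq:step}
\E\sup_{t\le2\tau}\bigl\|\Xb(k\tau+t)-\Phi_t\Xb(k\tau)\bigr\|\le C\sqrt{\tau/R}\le C\delta_R .
\end{equation}
Let $\Delta_k=\E\|\Xb(k\tau)-\Phi_{k\tau}\Xb(0)\|$. Use Theorem~\ref{th:forget} on the event $\{\|\Xb(k\tau)\|\le2M_1\}$ and Theorem~\ref{th:exist} on its complement. On the complement, $\|\Xb(k\tau)\|+M_1\le3(\|\Xb(k\tau)\|-M_1)$. Therefore
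\[
\Delta_{k+1}\le C\delta_R+\tfrac12\Delta_k+2\delta_R+6\,\E\bigl(\|\Xb(k\tau)\|-M_1\bigr)^+\le\tfrac12\Delta_k+C\delta_R .
\]
As $\Delta_0=0$, we get $\sup_k\Delta_k\le C\delta_R$. Every unit window lies in some interval $[k\tau,(k+2)\tau]$. By~\eqref{eq:step} and Theorem~\ref{th:exist}, $\E\,\mathcal E^R(s)\le C\delta_R+2\Delta_k\le C\delta_R$.

\subsection{Lower bound}\label{ss:lower}

The supremum in~\eqref{eq:rate} is attained at some $x\in(0,1]$. For large $R$, the square root does not exceed $x$ there, since otherwise $x<1$ and a slightly larger $x$ would do better. Put $y=Rx$ and $\phi=\varphi(x)$. Then
\[
y/\phi=R^2\delta_R^2,\qquad y\phi\ge1,\qquad y\ge R\delta_R\ge\gamma\sqrt R .
\]
Let $\beta>0$ be a small number, to be fixed at the end. The constants below do not depend on $\beta$, but the threshold for $R$ may. Put $N=\lfloor\beta y/\phi\rfloor$, so that
\[
N\le\beta y^2,\qquad y\le CN/\beta .
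\]
Start with $W_0=\lfloor\mu y\rfloor$ customers whose deadlines exceed $N$, where $\mu=\min\{M,1/4\}$. We use $L$, $w$, $q$, $r_n$ and $u_n$ from Section~\ref{ss:finite}.

\paragraph{The workload stays near $\mu y$}
For small $\beta$ we have $L\le\mu y/2$ and $|w-\mu y|\le\mu y/4$ on $[0,N]$. Indeed, the upper bound on $w$ follows from Property~\ref{pr}(ii) if $\lambda\le c$, and from $\lambda N\le C\beta y$ if $\lambda>c$. In particular $w\vee L\le y$, so~\eqref{eq:balance} gives
\[
w\ge W_0-N\bigl(|\lambda-c|+\lambda a(x)\bigr)\ge W_0-C\beta y .
\]

Put $v=\beta^{-1/4}\sqrt{N+y}$ and $\mathcal G=\{\max_{n\le N}|W_n-w(n)|\le v\}$. If $\lambda>c$, then $N\le CR$, so the logarithmic term of Lemma~\ref{lem:finite} is $O(\sqrt y)$. Thus that lemma gives $\Prob(\mathcal G)\ge1-C\beta^{1/4}$ in all cases. Note that $v\le\beta^{1/4}y+\beta^{-1/4}\sqrt y\le\mu y/4$ and $v\le C\beta^{-3/4}\sqrt N$. By~\eqref{eq:h} and~\eqref{eq:r}, on $\mathcal G$ and for $n<N$,
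\begin{equation}\label{eq:good}
\mu y/2\le W_n\le y/2,\qquad|r_n-\rho_n|=|u_n|/W_n\le Cv/y^2 .
\end{equation}

\paragraph{A martingale plus a small remainder}
Let $g_n(d)=q(n,d)\I\{d\le N\}$ for $d\ge n$. For $n<N$ we have $g_{n+1}(n+1)=1$, and $g_n=(1-r_n)g_{n+1}$ on $\{d>n\}$. So~\eqref{eq:dyn} gives
\begin{align*}
X_{n+1}(1-g_{n+1})-X_n(1-g_n)={}&(\E A_{n+1}+\xi_{n+1})(1-g_{n+1})\\
&-h(W_n)-(r_n-\rho_n)X_n(g_{n+1}).
\end{align*}
Since $X_0(g_0)=X_N(g_N)=0$, summation yields
\begin{equation}\label{eq:decomp}
W_N-Rz(N/R)=\alpha+Z-\Upsilon,
\end{equation}
where $\alpha$ is deterministic, $Z=\sum_{n=1}^NZ_n$ with $Z_n=\xi_n(1-g_n)$, and
\[
\Upsilon=\sum_{n<N}\bigl(h(W_n)-c\bigr)+\sum_{n<N}(r_n-\rho_n)X_n(g_{n+1}).
\]

We estimate $\Theta=\sum_{n<N}X_n(g_{n+1})$. The initial customers contribute nothing. Condition on all arrivals and deadlines, and consider a customer with arrival time $j$ and deadline $d=j+\theta\le N$. The probability that he is still present at time $n$, while the workload has not exceeded $y/2$, is at most $e^{-2c(n-j)/y}$. Also $q(n+1,d)\le e^{-2c(d-n-1)/y}$. So his mean contribution on $\mathcal G$ is at most $\theta e^{-2c(\theta-1)/y}\le Cye^{-c\theta/y}$. By~\eqref{eq:laplace} and $y\phi\ge1$,
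\[
\E[\Theta;\mathcal G]\le CNy\phi\le C\beta y^2 .
\]
Trivially $\E\Theta\le\lambda N^2\le\lambda\beta Ny/\phi$. The geometric mean of this bound and $CNy\phi$ gives
\begin{equation}\label{eq:Theta}
\E[\Theta;\mathcal G]\le C\sqrt\beta\,Ny .
\end{equation}
By~\eqref{eq:h}, \eqref{eq:good} and the bound $C\beta y^2$,
\begin{equation}\label{eq:rem}
\E[|\Upsilon|;\mathcal G]\le CN/y+C\beta v\le C\beta^{1/4}\sqrt N .
\end{equation}

\paragraph{The martingale is spread out}
Clearly $\E Z^2\le CN$. Average out the arrivals by Jensen's inequality, and keep only the event that slot $n$ is unsuccessful. This gives
\[
\E\bigl[|Z_{n+1}|\bigm|\mathcal F_n\bigr]\ge(1-h(W_n))\,\rho_nX_n(1-g_{n+1})\ge0 .
\]
On $\mathcal G$, the middle expression is at least $(c/2)(1-CX_n(g_{n+1})/y)$. By~\eqref{eq:Theta}, $\sum_n\E|Z_n|\ge cN/4$ for small $\beta$. Hence $\E(\sum_nZ_n^2)^{1/2}\ge c\sqrt N/4$, and Proposition~\ref{known}(i) gives $\E|Z|^{3/2}\ge\gamma N^{3/4}$. Since $(\E|Z|^{3/2})^2\le\E|Z|\,\E Z^2$, we obtain $\E|Z|\ge\gamma\sqrt N$.

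As $\E Z=0$, we have $\E|\alpha+Z|\ge\max\{|\alpha|,\E|Z|/2\}$, and so $\E(\alpha+Z)^2\le C(\E|\alpha+Z|)^2$. By the Paley--Zygmund inequality,
\[
\Prob\{|\alpha+Z|\ge\gamma_1\sqrt N\}\ge\gamma_1
\]
for some $\gamma_1>0$ that does not depend on $\beta$. By~\eqref{eq:rem}, $\Prob\{|\Upsilon|>\gamma_1\sqrt N/2\}\le C\beta^{1/4}$. Fix $\beta$ so that this is at most $\gamma_1/2$. Then~\eqref{eq:decomp} gives
\[
\E|W_N-Rz(N/R)|\ge\gamma_1^2\sqrt N/4\ge\gamma_1^2\sqrt\beta\,R\delta_R/8 .
\]
This is the lower bound in Theorem~\ref{th:main}(ii).\qed

\subsection{Proofs of Lemmas~\ref{lem:noise}--\ref{lem:apriori}}\label{ss:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
Fix $b$. The centred contribution of the batches with $|A_j|>b$ has mean supremum at most $2N\E[A;A>b]$. For the remaining arrival part, and for the service part, the supremum over $k$ is a submartingale in $n$. By Doob's inequality, it suffices to bound its second moment at $n=N$.

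\emph{Arrival part.} The processes $Y_j(k)=A_j(g_j\I\{d\le k\})\I\{|A_j|\le b\}$ are independent and non-decreasing in $k$. By symmetrisation, we may replace their centred sum by $S_k=\sum_{j\le N}\epsilon_jY_j(k)$, with independent random signs $\epsilon_j$. Given the arrivals and deadlines, $S_k$ changes at only finitely many $k$. For $k<l$, the conditional fourth moment of $S_l-S_k$ is at most
\[
3\Bigl(\sum_j(Y_j(l)-Y_j(k))^2\Bigr)^2\le3(v_l-v_k)^2,\qquad v_k=\sum_j|A_j|Y_j(k).
\]
Proposition~\ref{known}(ii) gives $\E\sup_kS_k^2\le C\E v_\infty\le CN\E[A^2;A\le b]$.

\emph{Service part.} Condition on all arrivals and deadlines. This preserves the martingale property of the service part. Now let $v_k$ be the number of customers, initial or arrived by time $N$, with deadline at most $k$. Fix $k<l$, put $Y_j=T_{j-1}(g_j\I\{k<d\le l\})\in[0,1]$, and let $\bar Y_j$ be its conditional mean given the past.

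Each customer succeeds at most once, so $\sum_{j\le N}Y_j\le v:=v_l-v_k$. Hence
\[
\E\Bigl(\sum_j\bar Y_j\Bigr)^2\le2\,\E\sum_j\bar Y_j\sum_{j'\ge j}Y_{j'}\le2v^2 .
\]
Since $\sum_j(Y_j-\bar Y_j)^2\le v+\sum_j\bar Y_j$, Proposition~\ref{known}(i) gives $\E(\sum_j(Y_j-\bar Y_j))^4\le Cv^2$. By Proposition~\ref{known}(ii), the conditional second moment of the supremum is at most $Cv_\infty$. Finally, $\E v_\infty=W_0+\lambda N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:excess}]
As in~\cite{FFZ}, we compare the workload with a random walk of positive drift. Choose $p<1$ and $m\ge1$ with $h(m)<\lambda p$. Choose $\theta_0>0$ with $G_i(2\theta_0)>p$ for all $i$, and put $\ell=\lfloor\theta_0R\rfloor$. Averaging Assumption~\ref{as:scale} over $\ell\le l<2\ell$ gives $\Prob\{\theta_i^R>\ell\}\ge G_i(2\theta_0)-C/\ell\ge p$. So we can mark the arriving customers independently, each with probability exactly $p$, in such a way that all marked customers have patience greater than $\ell$. The numbers $A_n'$ of marked arrivals are i.i.d.\ with mean $\lambda p$, and their law does not depend on $R$. By Assumption~\ref{as:input}, $\Prob\{A'_n\ge2\}>0$.

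Realise the success of slot $n$ as the event $\{U_n\le h(W_n)\}$, with i.i.d.\ uniform $U_n$. Let $E_n$ be the event that $A'_{n+1},\ldots,A'_{n+m}\ge2$ and that all partial sums of
\[
A'_{j+1}-\I\{U_j\le h(m)\},\qquad j\ge n+m,
\]
are non-negative. This event is independent of the history up to time $n$. Its probability $p_0$ is positive and does not depend on $n$ or $R$.

Consider a block of $\ell$ consecutive times. Let $Y_n\le W_n$ count the marked customers who arrived in the block and are present at time $n$. None of them abandons within the block. On $E_n$, the count increases in each of the next $m$ steps. After that it stays at least $Y_n+m$, because $h(W_j)\le h(m)$ whenever $Y_j\ge m$. So it does not return to the value $Y_n$ within the block. The mean number of visits to any value is therefore at most $1/p_0$.

By~\eqref{eq:h}, $e_n\le2/(1+Y_n)$. The mean contribution of the block is thus at most $2+(2/p_0)\sum_{k=1}^{\ell}1/k\le C\log R$. There are at most $C(1+N/R)$ blocks.
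\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:apriori}]
With $x_1$ from~\eqref{eq:x1}, put
\[
r=1-e^{-c/(x_1R)},\qquad f_n(d)=1-(1-r)^{d-n},\qquad P_n=X_n(f_n)\le W_n .
\]
By~\eqref{eq:x1} and~\eqref{eq:laplace}, there is a $\beta>0$ such that $\E A_n(f_n)\le c-2\beta$ for large $R$. Since $f_{n+1}(n+1)=0$, equation~\eqref{eq:dyn} gives
\[
P_{n+1}\le(1-\rho_n)X_n(f_{n+1})+c-2\beta+\xi_{n+1}(f_{n+1}).
\]
The first term is always at most $P_n$. If $P_n\ge1/r$, then $\rho_n\le r$, so
\[
f_n=r+(1-r)f_{n+1}\ge\rho_n+(1-\rho_n)f_{n+1},
\]
and the first term is at most $P_n-h(W_n)\le P_n-c$. Hence
\[
P_n\le W_0+1/r+c+S_n,\qquad S_n=\max_{0\le j\le n}\sum_{l=j+1}^n\bigl(\xi_l(f_l)-2\beta\bigr).
\]

Bound $S_n$ by the sum of the corresponding maxima for the service and arrival parts, each with drift $-\beta$. The service increments are martingale differences bounded by one. Azuma's inequality, summed over $j$, bounds the mean of their maximum by a constant. The arrival increments are i.i.d. If $\E A^2<\infty$, time reversal and Proposition~\ref{known}(iii) give $\sup_n\E S_n\le C$.

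In general, choose $b$ with $\E[A;A>b]<\beta/2$. Apply the same argument, with drift $-\beta/2$, to the batches of size at most $b$. The rest is dominated by the maximum of a random walk with steps $|A_l|\I\{|A_l|>b\}-\beta/2$. This walk has negative drift, and its law does not depend on $R$. So the r.v.'s $S_n$ are tight, uniformly in $n$, $R$ and $X_0$.

Finally, let $\ell=\lceil R\rceil$. A customer present at both times $n-\ell$ and $n$ contributes at least $1-e^{-c/x_1}$ to $P_{n-\ell}$. Therefore
\[
W_n\le CP_{n-\ell}+\sum_{n-\ell<j\le n}|A_j|\le CR+CS_{n-\ell}+\sum_{n-\ell<j\le n}|A_j|,\qquad n\ge\ell .
\]
For $n<\ell$ we have $W_n\le MR+\sum_{j\le\ell}|A_j|$. The first assertion now follows from the law of large numbers, and the second from $\E\bigl|\sum_{j\le\ell}|A_j|-\lambda\ell\bigr|\le C\sqrt R$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abramson} Abramson, N.: The ALOHA system: another alternative for computer communications. AFIPS Conf. Proc. \textbf{37}, 281--285 (1970)

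\bibitem{BR} Bassamboo, A., Randhawa, R.S.: On the accuracy of fluid models for capacity sizing in queueing systems with impatient customers. Oper. Res. \textbf{58}, 1398--1413 (2010)

\bibitem{Burkholder} Burkholder, D.L.: Distribution function inequalities for martingales. Ann. Probab. \textbf{1}, 19--42 (1973)

\bibitem{CT} Crandall, M.G., Tartar, L.: Some relations between nonexpansive and order preserving mappings. Proc. Amer. Math. Soc. \textbf{78}, 385--390 (1980)

\bibitem{FFZ} Frolkova, M., Foss, S., Zwart, B.: Fluid limits for an ALOHA-type model with impatient customers. Queueing Syst. \textbf{72}, 69--101 (2012)

\bibitem{GRZ} Gromoll, H.C., Robert, Ph., Zwart, B.: Fluid limits for processor-sharing queues with impatience. Math. Oper. Res. \textbf{33}, 375--402 (2008); arXiv:math/0604215

\bibitem{Kingman} Kingman, J.F.C.: Some inequalities for the queue GI/G/1. Biometrika \textbf{49}, 315--324 (1962)

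\bibitem{L1} Loeser, E.: Diffusion limits for measure-valued queueing models, with application to general random order of service queues. arXiv:2504.10633 (2025)

\bibitem{L2} Loeser, E.: Fluid and diffusion approximation of a multiclass proportional processor sharing queue with reneging and general distributions. arXiv:2609.06616 (2026)

\bibitem{LW} Loeser, E., Williams, R.J.: Fluid limit for a multi-server, multiclass random order of service queue with reneging and tracking of residual patience times. The results are summarised in \cite[Section~2.2]{L1}

\bibitem{Moricz} M\'oricz, F.: Moment inequalities and the strong laws of large numbers. Z. Wahrscheinlichkeitstheorie verw. Gebiete \textbf{35}, 299--314 (1976)

\end{thebibliography}

\end{document}
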